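\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\wh}{\widehat}

\title{Sums and Products in Prime Order Fields\\ Below the $p^{2/3}$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every set $A\subseteq\F$ with at least $Cp^{7/11}(\log p)^{8/33}$ elements, where $p$ is a prime and $C$ is an absolute constant, satisfies
\[
\max\{|A+A|,|AA|\}\geq \tfrac12\sqrt{p|A|}.
\]
This is best possible up to the constant factor. A bound of this order was previously known for $|A|=\Omega(p^{2/3})$. In the same range we obtain a low energy decomposition that is optimal up to logarithms.
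\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and the constants implied by $O$ and $\Omega$ are absolute. Our subject is the sum-product problem in $\F$. For a set $A\subseteq\F$ of given size, how small can the larger of
\[
A+A=\{a+b:a,b\in A\}\qquad\text{and}\qquad AA=\{ab:a,b\in A\}
\]
be? The standard example is the following (see \cite{Garaev}). Given $n\leq p/4$, put $N=\lceil\sqrt{pn}\,\rceil$ and fix a geometric progression with $N$ distinct terms. On average it meets a translate of $\{1,\dots,N\}$ in $N^2/p\geq n$ points. So some $n$-element set $A$ lies in both an arithmetic and a geometric progression of length $N$, and therefore
\begin{equation}\label{example}
\max\{|A+A|,|AA|\}=O\big(\sqrt{p|A|}\big).
\end{equation}
When $n>p/4$, every set satisfies \eqref{example}. Since the work of Bourgain, Katz, and Tao \cite{BKT} and of Hart, Iosevich, and Solymosi \cite{HIS}, many lower bounds for the left side have been proved. The ones relevant here are as follows.
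\begin{enumerate}
\item[(a)] $\Omega(\min\{\sqrt{p|A|},\,|A|^2p^{-1/2}\})$ for all $A$ (Garaev \cite{Garaev}).
\item[(b)] $\Omega(|A|^{6/5})$ when $|A|<p^{5/8}$ (Roche-Newton, Rudnev, and Shkredov \cite{RRS}), and $|A|^{5/4}$ up to logarithms when $|A|=O(p^{1/2})$ (Mohammadi and Stevens \cite{MS}).
\item[(c)] $\Omega(\min\{\sqrt{p|A|},\,|A|^{5/4}\})$ for all $A$ (the argument of Elekes \cite{Elekes}, with the recent incidence theorem of Lewko \cite{Lewko} and of Miao and Xie \cite{MX}).
\item[(d)] $|A|^{52/41-o(1)}$ when $|A|\leq p^{41/71}$, and $|A|^{49/38-o(1)}$ when $|A|\leq p^{1/3}$ (Lewko \cite{Lewko}).
\end{enumerate}

Both (a) and (c) match \eqref{example} exactly when $|A|=\Omega(p^{2/3})$. Thus even the sharp incidence theorem, applied directly, does not enlarge the range in which Garaev solved the problem. We show that \eqref{example} remains the truth for substantially smaller sets.

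\begin{theorem}\label{SumProd}
Let $A\subseteq\F\setminus\{0\}$ and $B\subseteq\F$ satisfy $|A|=|B|\geq p^{1/2}$. Let $P$ be either $AA$ or $A/A$. Then
\[
|A+B|\,|P|>\frac{p|A|}{2}\qquad\text{or}\qquad |A+B|^{11}|P|^6=\Omega\left(\frac{|A|^{25}}{p^2\log^4p}\right).
\]
Consequently there is an absolute constant $C$ such that every $A\subseteq\F$ with $|A|\geq Cp^{7/11}(\log p)^{8/33}$ satisfies
\[
\max\{|A+A|,|AA|\}\geq\tfrac12\sqrt{p|A|}.
\]
\end{theorem}

Together with \eqref{example}, this determines the order of magnitude in the sum-product problem for every size in the stated range. We know of no earlier result that does so for sizes $p^{\theta}$ with $0<\theta<2/3$. Below $p^{7/11}$ the problem remains open, and we do not expect $7/11$ to be the true limit. For all $|A|\geq p^{1/2}$ the theorem gives
\[
\max\{|A+A|,|AA|\}=\Omega\left(\min\left\{\sqrt{p|A|},\ \frac{|A|^{25/17}}{p^{2/17}(\log p)^{4/17}}\right\}\right).
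\]
This beats each of (a)--(d) by a power of $p$ when $|A|=p^\theta$ with $0.59\leq\theta<2/3$.

The same method applies to the energy form of the problem. Write $E_+(A)$ and $E_\times(A)$ for the numbers of solutions to $a_1+a_2=a_3+a_4$ and to $a_1a_2=a_3a_4$ with the $a_i\in A$.

\begin{theorem}\label{Decomp}
Let $A\subseteq\F$ satisfy $|A|\geq p^{7/11}$. There is a partition $A=A_1\cup A_2$ such that
\[
\max\{E_+(A_1),E_\times(A_2)\}=O\left(|A|^3\Big(\frac{|A|}{p}\Big)^{1/2}\log^6p\right).
\]
\end{theorem}

Only the logarithmic factor can be improved. Indeed, if $A$ satisfies \eqref{example}, then by the Cauchy--Schwarz inequality both energies of any subset containing half of $A$ are $\Omega(|A|^3(|A|/p)^{1/2})$. Partitions of this kind were introduced by Balog and Wooley \cite{BW}, whose bound for large sets has the exponent $1/15$ in place of $1/2$. See Rudnev, Shkredov, and Stevens \cite{RSS} for later improvements.

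The main idea comes from Petridis \cite{Petridis}, who passed the $p^{2/3}$ threshold for the set $(A-A)(A-A)$. He subtracts the expected value $|A|^4/p$ from the additive energy of $A$ and a dilate $\xi A$. The sum of the remainders over $\xi$ is known, and an incidence bound shows that this sum cannot be concentrated on few $\xi$. We show that the error term in Garaev's bound is controlled by these remainders, for $A$ and for $A+A$, weighted by the number of representations of $\xi$ as a ratio of elements of $A$.

The only non-elementary result we use is the following \cite[Theorem~1]{Lewko}. A similar estimate was found independently in \cite{MX}.

\begin{theorem}[Lewko]\label{ST}
The number of incidences between $m$ points and $n$ lines in $\F^2$ is at most
\[
3(mn)^{2/3}+m+n+\frac{mn}{p}.
\]
\end{theorem}

Section~\ref{Sketch} contains an informal outline, on which the proofs do not depend. We abbreviate $\log p$ to $L$, and assume without loss of generality that $p\geq3$.

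\section{The excess energy of a set and its dilates}
\label{Excess}

We first fix notation. The number of ways to write $x=u+v$ with $u\in U$ and $v\in V$ is denoted by $r_{U+V}(x)$. Differences, products, and ratios are treated in the same way. The Fourier transform of $f:\F\to\mathbb C$ is $\wh f(y)=\sum_xf(x)e^{2\pi ixy/p}$, and sets are identified with their indicator functions. For a function $g$ on $\F\setminus\{0\}$ we put $\|g\|_q=(\sum_{\xi\neq0}|g(\xi)|^q)^{1/q}$.

\begin{definition}
Let $B\subseteq\F$ and $\xi\neq0$. Let $E_+(B,\xi B)$ be the number of solutions to $b_1-b_2=\xi(b_3-b_4)$ with the $b_i\in B$. The \emph{excess energy} of $B$ at $\xi$ is
\[
e_B(\xi)=E_+(B,\xi B)-\frac{|B|^4}{p}.
\]
\end{definition}

We need two other expressions for it. Since $\sum_sr_{B-\xi B}(s)=|B|^2$ and $\sum_sr_{B-\xi B}(s)^2=E_+(B,\xi B)$, we have
\begin{equation}\label{physical}
e_B(\xi)=\sum_{s\in\F}\left(r_{B-\xi B}(s)-\frac{|B|^2}{p}\right)^2.
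\end{equation}
By orthogonality of characters,
\begin{equation}\label{fourier}
e_B(\xi)=\frac1p\sum_{y\neq0}|\wh B(y)|^2\,|\wh B(\xi y)|^2.
\end{equation}
In particular $e_B\geq0$. The next bound goes back to \cite{BKT} and is stated in this form in \cite{Petridis}.

\begin{lemma}[Bourgain, Katz, Tao]\label{First}
Every $B\subseteq\F$ satisfies $\|e_B\|_1\leq p|B|^2$.
\end{lemma}

\begin{proof}
Summing \eqref{fourier} over $\xi\neq0$ gives $p^{-1}\big(\sum_{y\neq0}|\wh B(y)|^2\big)^2$. The inner sum is at most $p|B|$ by Parseval's identity.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{SumProd}}
\label{Sketch}

In this section we ignore logarithms. Suppose that $|A|=n$, and that $S=A+A$ and $AA$ both have size $Kn$, where $K^2\leq p/(2n)$.

The function $f=r_{S-A}/n$ is at least $1$ on $A$ and has mean $Kn/p$. Put
\[
R(y)=\sum_{a\in A}\left(f(y/a)-\frac{Kn}{p}\right).
\]
The assumption on $K$ makes the sum of $R$ over $AA$ at least $n^2/2$. The Cauchy--Schwarz inequality then gives $\sum R^2=\Omega(n^3/K)$. On the other hand, expanding the square leads to
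\[
\sum_yR(y)^2\leq\frac1{n^2}\sum_{\xi\neq0}r_{A/A}(\xi)\sqrt{e_A(\xi)\,e_S(\xi)}.
\]
If we use only $r_{A/A}\leq n$ and Lemma~\ref{First}, the right side is at most $pKn$. Hence $K^2=\Omega(n^2/p)$, which is Garaev's bound.

Consider the critical case $n=p^{2/3}$ and $K=p^{1/6}$. For the last step to be efficient, the $\xi$ with $r_{A/A}(\xi)=\Omega(n)$ must account for a positive proportion of $pn^2=p^{7/3}$ in the sum $\sum e_A(\xi)$. Two consequences of Theorem~\ref{ST} rule this out. First, because $A+A$ is small, there are only $O(K^2)$ such $\xi$. Second, $\sum e_A(\xi)^2=O(n^6)$. So these $\xi$ contribute only $O(Kn^3)=O(p^{13/6})$.

H\"older's inequality deals with all values of $r_{A/A}$ at once and gives $\sum R^2=O(p^{1/3}K^{11/6}n^{5/3})$. Therefore $K^{17}=\Omega(n^8/p^2)$. This is compatible with $K^2\leq p/n$ only if $n=O(p^{7/11})$.

\section{A third moment over lines}
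\label{Lines}

Both consequences of Theorem~\ref{ST} come from one estimate. Its proof follows the treatment of collinear triples by Murphy, Petridis, Roche-Newton, Rudnev, and Shkredov \cite{MPRRS}, with the sharp incidence bound in place of the one available to them.

\begin{lemma}\label{Third}
Let $X,Y\subseteq\F$ and $N=|X||Y|$. For $\xi\neq0$ and $s\in\F$ put
\[
\delta(\xi,s)=|\{(x,y)\in X\times Y:y=\xi x+s\}|-\frac Np.
\]
Then
\[
\sum_{\xi\neq0}\sum_{s\in\F}|\delta(\xi,s)|^3=O(N^2L+pN).
\]
\end{lemma}

\begin{proof}
Let $i(\ell)$ be the number of points of $X\times Y$ on a line $\ell$. There are $p^2+p$ lines in $\F^2$. Each point lies on $p+1$ of them, and each pair of distinct points lies on one. So $\sum_\ell i(\ell)=(p+1)N$ and $\sum_\ell i(\ell)^2=N^2+pN$, whence
\[
\sum_\ell\left(i(\ell)-\frac Np\right)^2=pN-\frac{N^2}p\leq pN.
\]
From now on we consider only the lines $y=\xi x+s$ with $\xi\neq0$. Set $k_0=4(N/p+1)$. A line with $i(\ell)<k_0$ has $|\delta|\leq k_0$. These lines therefore contribute at most $k_0pN=4N^2+4pN$.

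For $k\geq k_0$, let $n_k$ be the number of lines with $k\leq i(\ell)<2k$. Our lines are not parallel to the axes, so $i(\ell)\leq\min\{|X|,|Y|\}$. Thus $n_k=0$ unless $k\leq N^{1/2}\leq p$. By Theorem~\ref{ST},
\[
kn_k\leq3(Nn_k)^{2/3}+N+n_k+\frac{Nn_k}p.
\]
The last two terms add up to at most $kn_k/4$. Hence
\[
n_k=O\left(\frac{N^2}{k^3}+\frac Nk\right)=O\left(\frac{N^2}{k^3}\right).
\]
Each of these $n_k$ lines has $0\leq\delta<2k$, so together they contribute $O(N^2)$. It remains to sum over the $O(L)$ values $k=2^jk_0\leq p$.
\end{proof}

The first consequence is a sharper form of the second moment estimate in \cite{Petridis}.

\begin{lemma}\label{Second}
Every $B\subseteq\F$ satisfies
\begin{align}
\|e_B\|_2&=O\big(|B|^2(|B|+p^{1/2})L^{1/2}\big),\label{l2}\\
\|e_B\|_{6/5}&=O\big(p^{2/3}|B|^2(|B|+p^{1/2})^{1/3}L^{1/6}\big).\label{l65}
\end{align}
\end{lemma}

\begin{proof}
Take $X=Y=B$ in Lemma~\ref{Third}. Then \eqref{physical} says that $e_B(\xi)=\sum_s\delta(\xi,s)^2$. The triangle inequality gives $\sum_s|\delta(\xi,s)|\leq2|B|^2$. So, by the Cauchy--Schwarz inequality,
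\[
e_B(\xi)^2\leq2|B|^2\sum_s|\delta(\xi,s)|^3.
\]
Summing over $\xi$ gives $\|e_B\|_2^2=O(|B|^6L+p|B|^4)$, which implies \eqref{l2}.

By H\"older's inequality, $\|e_B\|_{6/5}\leq\|e_B\|_1^{2/3}\|e_B\|_2^{1/3}$. Now \eqref{l65} follows from Lemma~\ref{First} and \eqref{l2}.
\end{proof}

The second consequence says that a set of popular sums has few popular ratios. Third moment bounds of this type are standard over the real numbers (compare \cite{Elekes,SS}). Here we have to remove a main term. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{Ratios}
Let $U,V\subseteq\F$, $Z\subseteq\F\setminus\{0\}$, and $t>0$. Suppose that $r_{U+V}(z)\geq t$ for all $z\in Z$ and that $|Z||V|\geq p$. Put $\kappa=|U||V||Z|/(tp)$. Then
\[
\|(r_{Z/Z}-\kappa)_+\|_3=O\big(t^{-1}(|U||V||Z|)^{2/3}L^{1/3}\big).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be as in Lemma~\ref{Third} with $X=Z$ and $Y=V$. Each $z\in Z$ with $\xi z\in Z$ gives at least $t$ solutions to $\xi z=u+v$. Therefore
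\[
t\,r_{Z/Z}(\xi)\leq\sum_{u\in U}|\{(z,v)\in Z\times V:v=\xi z-u\}|=t\kappa+\sum_{u\in U}\delta(\xi,-u).
\]
H\"older's inequality gives
\[
t^3\big(r_{Z/Z}(\xi)-\kappa\big)_+^3\leq|U|^2\sum_{s\in\F}|\delta(\xi,s)|^3.
\]
Sum over $\xi\neq0$ and apply Lemma~\ref{Third}. The term $pN$ is at most $N^2$, because $N=|Z||V|\geq p$.
\end{proof}

\section{Passing from products to additive energies}
\label{Reduction}

To treat Theorems~\ref{SumProd} and~\ref{Decomp} together, we work in the following setting in this section and the next. We are given sets $U,V\subseteq\F$ and $Z\subseteq\F\setminus\{0\}$, and a number $t>0$, such that
\begin{equation}\label{cover}
r_{U+V}(z)\geq t\quad\text{for all }z\in Z.
\end{equation}
The set $W$ is either $Z$ or $Z^{-1}=\{z^{-1}:z\in Z\}$. We define
\begin{equation}\label{defR}
f=\frac{r_{U+V}}t,\qquad M=\sum_xf(x)=\frac{|U||V|}t,\qquad R(y)=\sum_{w\in W}\left(f(y/w)-\frac Mp\right).
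\end{equation}
Thus $f$ is non-negative everywhere and is at least $1$ on $Z$.

\begin{lemma}\label{Expand}
In this setting,
\[
\sum_{y\in\F}R(y)^2\leq\frac1{t^2}\sum_{\xi\neq0}r_{Z/Z}(\xi)\sqrt{e_U(\xi)\,e_V(\xi)}.
\]
\end{lemma}

\begin{proof}
Let $f_0=f-M/p$. For either choice of $W$ we have $r_{W/W}=r_{Z/Z}$. Expanding the square and substituting $y=wx$ gives
\[
\sum_yR(y)^2=\sum_{w,w'\in W}\sum_xf_0(x)f_0\Big(\frac w{w'}x\Big)=\sum_{\xi\neq0}r_{Z/Z}(\xi)\sum_xf_0(x)f_0(\xi x).
\]
We have $\wh{f_0}(0)=0$, and $\wh{f_0}(y)=\wh U(y)\wh V(y)/t$ for $y\neq0$. By Parseval's identity,
\begin{align*}
\Big|\sum_xf_0(x)f_0(\xi x)\Big|
&=\frac1p\Big|\sum_{y\neq0}\wh{f_0}(\xi y)\overline{\wh{f_0}(y)}\Big|\\
&\leq\frac1{pt^2}\sum_{y\neq0}|\wh U(y)\wh U(\xi y)|\cdot|\wh V(y)\wh V(\xi y)|.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{fourier}, the last expression is at most $t^{-2}\sqrt{e_U(\xi)e_V(\xi)}$.
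\end{proof}

\section{The weighted sum of excess energies}
\label{Weighted}

We now bound the sum in Lemma~\ref{Expand}. The sets $U$ and $V$ are treated differently. In the proof of Theorem~\ref{SumProd} the set $U$ is the larger one, and Lemma~\ref{First} is more efficient for larger sets.

\begin{proposition}\label{Variance}
Assume \eqref{cover}, and suppose that
\begin{equation}\label{sizes}
|V|\geq p^{1/2},\qquad|Z||V|\geq p,\qquad|Z|\leq|V|.
\end{equation}
Then the function $R$ defined in \eqref{defR} satisfies
\[
\sum_{y\in\F}R(y)^2=O\left(t^{-3}p^{1/3}|Z|^{2/3}|V|^{13/6}|U|^{5/3}(|U|+p^{1/2})^{1/6}L^{2/3}\right).
\]
\end{proposition}

\begin{proof}
Let $\kappa$ be as in Lemma~\ref{Ratios} and put $\rho=(r_{Z/Z}-\kappa)_+$, so that $r_{Z/Z}\leq\kappa+\rho$. We estimate the two resulting sums separately.

For the constant part, the Cauchy--Schwarz inequality and Lemma~\ref{First} give
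\begin{equation}\label{small}
\kappa\sum_{\xi\neq0}\sqrt{e_U(\xi)e_V(\xi)}\leq\kappa p|U||V|=t^{-1}|Z||U|^2|V|^2.
\end{equation}

For the other part we apply H\"older's inequality with $\frac13+\frac14+\frac5{12}=1$:
\[
\sum_{\xi\neq0}\rho(\xi)\sqrt{e_V(\xi)e_U(\xi)}\leq\|\rho\|_3\,\|e_V\|_2^{1/2}\,\|e_U\|_{6/5}^{1/2}.
\]
By Lemmas~\ref{Ratios} and~\ref{Second}, and the first two conditions in \eqref{sizes},
\begin{align*}
\|\rho\|_3&=O\big(t^{-1}(|U||V||Z|)^{2/3}L^{1/3}\big),\\
\|e_V\|_2^{1/2}&=O\big(|V|^{3/2}L^{1/4}\big),\\
\|e_U\|_{6/5}^{1/2}&=O\big(p^{1/3}|U|(|U|+p^{1/2})^{1/6}L^{1/12}\big).
\end{align*}
The product of these is
\begin{equation}\label{large}
O\left(t^{-1}p^{1/3}|Z|^{2/3}|V|^{13/6}|U|^{5/3}(|U|+p^{1/2})^{1/6}L^{2/3}\right).
\end{equation}

Finally, $|U|,|Z|\leq p$ and $|Z|\leq|V|$, so $|U||Z|^2\leq p^2|V|$. This is equivalent to
\[
|Z||U|^2|V|^2\leq p^{1/3}|Z|^{2/3}|V|^{13/6}|U|^{11/6}.
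\]
Hence \eqref{large} absorbs \eqref{small}, and Lemma~\ref{Expand} completes the proof.
\end{proof}

\section{Completing the proof of Theorem~\ref{SumProd}}
\label{Proof}

\begin{proof}[Proof of Theorem~\ref{SumProd}]
Write $n=|A|=|B|$ and $S=A+B$. We take
\[
U=S,\qquad V=-B,\qquad Z=A,\qquad t=n.
\]
Every $a\in A$ equals $(a+b)+(-b)$ for each $b\in B$, so \eqref{cover} holds. The conditions \eqref{sizes} hold because $n\geq p^{1/2}$. Note that $M=|S|\geq p^{1/2}$.

Choose $W\in\{A,A^{-1}\}$ so that $P=AW$. For each $w\in W$ the set $w^{-1}P$ contains $A$, and so $\sum_{y\in P}f(y/w)\geq n$. It follows that
\[
\sum_{y\in P}R(y)\geq n^2-\frac{n|S||P|}p.
\]
Suppose that $|S||P|\leq pn/2$. Then the right side is at least $n^2/2$. By the Cauchy--Schwarz inequality and Proposition~\ref{Variance},
\[
\frac{n^4}4\leq|P|\sum_yR(y)^2=O\left(|P|\,p^{1/3}n^{-1/6}|S|^{11/6}L^{2/3}\right).
\]
Taking sixth powers gives $n^{25}=O(p^2|S|^{11}|P|^6L^4)$. This proves the first assertion.

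For the second assertion, let $A\subseteq\F$ have at least $Cp^{7/11}L^{8/33}$ elements. Put $A^*=A\setminus\{0\}$ and $n=|A^*|$. If $C$ is large, then $n\geq|A|/2\geq p^{1/2}$. Suppose that
\[
\max\{|A+A|,|AA|\}<\tfrac12\sqrt{p|A|}\leq\sqrt{pn/2}.
\]
Then $|A^*+A^*||A^*A^*|<pn/2$. So the first assertion, applied to $A^*$ with $B=A^*$, yields
\[
n^{25}=O\big(p^2(pn)^{17/2}L^4\big).
\]
In other words $n^{33}=O(p^{21}L^8)$, or $n=O(p^{7/11}L^{8/33})$. This is a contradiction once $C$ is large enough.
\end{proof}

\section{Low energy decompositions}
\label{Energy}

We deduce Theorem~\ref{Decomp} by the iteration of Balog and Wooley \cite{BW}, selecting the pieces by the double pigeonholing used in \cite{RSS}. In this section $n=|A|\geq p^{7/11}$ and $K=(p/n)^{1/2}$. We may assume that $p$ is larger than any given absolute constant.

\begin{lemma}\label{Piece}
Let $X\subseteq A\setminus\{0\}$ satisfy $E_+(X)>n^3/K$. Then $X$ has a non-empty subset $Z$ with
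\[
E_\times(Z)=O\left(\frac{|Z|^4KL^6}p\right).
\]
\end{lemma}

\begin{proof}
Write $m=|X|\leq n$ and $E=E_+(X)=\sum_dr_{X-X}(d)^2$. The $d$ with $r_{X-X}(d)<E/(2m^2)$ contribute at most $E/2$ to this sum. By dyadic pigeonholing there is $\Delta$ with $E/(2m^2)\leq\Delta\leq m$ such that the set
\[
U=\{d:\Delta\leq r_{X-X}(d)<2\Delta\}
\]
satisfies $\Delta^2|U|=\Omega(E/L)$. We also have $\Delta|U|\leq m^2$. Therefore
\begin{equation}\label{U}
\Delta^2|U|=\Omega\left(\frac{n^3}{KL}\right),\qquad\frac m\Delta\leq2K,\qquad|U|\leq2Kn.
\end{equation}

Next, $\sum_{x\in X}r_{U+X}(x)=\sum_{d\in U}r_{X-X}(d)\geq\Delta|U|$. A second pigeonholing gives $t$ with $1\leq t\leq m$ such that the set $Z=\{x\in X:t\leq r_{U+X}(x)<2t\}$ satisfies
\begin{equation}\label{Z}
t|Z|=\Omega(\Delta|U|/L).
\end{equation}

We use Proposition~\ref{Variance} with $V=X$ and $W=Z$. Condition \eqref{cover} and the inequality $|Z|\leq|V|$ are immediate. Since $m^3\geq E>n^3/K\geq p^{19/11}$, we have $m\geq p^{1/2}$. By \eqref{Z}, \eqref{U}, and $\Delta\leq n$,
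\[
m|Z|\geq t|Z|=\Omega\left(\frac{n^2}{KL^2}\right)=\Omega\left(\frac{p^{12/11}}{L^2}\right).
\]
So $m|Z|\geq p$ for large $p$, and \eqref{sizes} holds.

With the notation \eqref{defR}, we have $r_{ZZ}(y)\leq\sum_{w\in Z}f(y/w)=|Z|M/p+R(y)$. Multiply by $r_{ZZ}(y)$, sum over $y$, and use $r_{ZZ}R\leq(r_{ZZ}^2+R^2)/2$. This gives
\begin{equation}\label{Ex}
E_\times(Z)\leq\frac{2|Z|^3M}p+\sum_yR(y)^2.
\end{equation}
By \eqref{Z} and \eqref{U},
\[
M=\frac{m|U|}t=O\left(\frac{m|Z|L}\Delta\right)=O(K|Z|L).
\]
So the first term on the right of \eqref{Ex} is $O(|Z|^4KL/p)$.

For the second term, $t\leq m$ and \eqref{Z} give
\[
t^{-3}|Z|^{2/3}=|Z|^4\,t^{1/3}(t|Z|)^{-10/3}=O\big(|Z|^4m^{1/3}(\Delta|U|)^{-10/3}L^{10/3}\big).
\]
We substitute this into Proposition~\ref{Variance}, and then use \eqref{U} and $p^{1/2}\leq Kn$:
\begin{align*}
\sum_yR(y)^2&=O\left(|Z|^4p^{1/3}m^{5/2}(\Delta^2|U|)^{-5/3}(|U|+p^{1/2})^{1/6}L^4\right)\\
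&=O\left(|Z|^4p^{1/3}n^{-7/3}K^{11/6}L^6\right).
\end{align*}
This is small enough, because
\[
p^{1/3}n^{-7/3}K^{11/6}=\frac Kp\left(\frac{p^7}{n^{11}}\right)^{1/4}\leq\frac Kp.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Decomp}]
Start with $X=A\setminus\{0\}$. As long as $E_+(X)>n^3/K$, remove from $X$ a set provided by Lemma~\ref{Piece}. The process ends, having removed disjoint sets $Z_1,\dots,Z_J$. Let $A_2$ be their union and let $A_1=A\setminus A_2$.

For $Z\subseteq\F\setminus\{0\}$ we have
\[
E_\times(Z)=\frac1{p-1}\sum_\chi\Big|\sum_{z\in Z}\chi(z)\Big|^4,
\]
where $\chi$ runs over the multiplicative characters. By Minkowski's inequality, $E_\times^{1/4}$ is subadditive on disjoint unions. Hence
\[
E_\times(A_2)\leq\Big(\sum_jE_\times(Z_j)^{1/4}\Big)^4=O\left(\frac{n^4KL^6}p\right).
\]
The same reasoning with additive characters applies to $E_+^{1/4}$. The set $A_1$ consists of the final $X$ and possibly $0$, so
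\[
E_+(A_1)\leq\big((n^3/K)^{1/4}+1\big)^4=O(n^3/K).
\]
Both $n^4K/p$ and $n^3/K$ equal $n^3(n/p)^{1/2}$, which proves the theorem.
\end{proof}

\end{document}
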